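\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof that the K-energy is not strictly convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman showed, by an example on the Riemann sphere, that Mabuchi's K-energy is not strictly convex modulo automorphisms on the space of metrics with bounded semi-positive curvature. We give a proof which needs only the definition of the K-energy and one-variable calculus. The metrics in the example solve the K\"ahler--Einstein equation wherever their curvature is non-zero, and this reduces the K-energy to minus the Monge--Amp\`ere energy. The same computation yields a geodesic, not induced by automorphisms, along which the K-energy is constant.
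\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an ample line bundle over a compact complex manifold $X$, and let $G$ be the automorphism group of $(X,L)$. Mabuchi's K-energy $\M$ \cite{mab0} is a functional on the space $\HH$ of smooth metrics $\phi$ on $L$ whose curvature $\omega_\phi$ is a K\"ahler form. It is convex along smooth geodesics $\phi_t$ in $\HH$, and it is affine only along those of the form $g(t)\phi_0$, for a one-parameter subgroup $g(t)$ of $G$ \cite{mab1}.

Two points of $\HH$ are, in general, only joined by a weak geodesic \cite{c0}. This lies in the space $\HH_{1,1}$ of metrics whose curvature is semi-positive with $L^\infty$-coefficients. Chen extended $\M$ to $\HH_{1,1}$ \cite{c1}, and Berman--Berndtsson proved that it is convex along such geodesics \cite{b-b}. Strict convexity modulo $G$, however, is lost. This is the main result of \cite{be}, and the purpose of this note is to give a simpler proof of it.

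\begin{thm}[Berman]\label{thm:main}
Let $(X,L)=(\PP^1,\mathcal{O}(1))$. The Fubini--Study metric $\phi_0$ is the initial point of an $S^1$-invariant geodesic ray $(\phi_t)_{t\geq0}$ in $\HH_{1,1}$ such that
\[
\M(\phi_t)=\M(\phi_0)+t/4
\]
and $\phi_t\notin G\phi_0$ for all $t>0$. In particular, $\M$ is affine along a geodesic which is not of the form $g(t)\phi_0$.
\end{thm}

The ray is Berman's: one cuts the round sphere along the equator and inserts a collar of length $t$ on which the curvature vanishes. Our observation is that
\[
\omega_{\phi_t}=e^{-2(\phi_t-\phi_0)}\omega_{\phi_0}\quad\text{outside the collar.}
\]
The entropy term in $\M$ does not see the collar, so it may be computed as if $\phi_t$ were K\"ahler--Einstein. This gives $\M(\phi_t)=-\E(\phi_t)$, where $\E$ is the Monge--Amp\`ere energy, and $\E$ is well known to be affine along geodesics. We will not even need the last fact, since one integration by parts evaluates $\E(\phi_t)$.

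It is suggested in \cite[Section 1]{be}, with reservations, that a geodesic along which $\M$ is \emph{constant} might still be induced by automorphisms. Using two collars we find that this fails as well.

\begin{thm}\label{thm:const}
On $(\PP^1,\mathcal{O}(1))$ there is an $S^1$-invariant geodesic $(\psi_t)_{0\leq t\leq1}$ in $\HH_{1,1}$ such that $\M(\psi_t)$ is independent of $t$, while $\psi_t\notin G\psi_0$ for $0<t<1$.
\end{thm}

\subsection{Relations to previous results}

The only earlier proof of Theorem \ref{thm:main} that we know of is the one in \cite{be}. There the ray is defined by Legendre duality, as in the theory of toric test configurations \cite{c-t,s-z}. Its K-energy is obtained from Donaldson's toric formula \cite{do}, which first has to be extended to degenerate metrics \cite[Lemma 5]{be}. The extension requires a smooth approximation with a uniform curvature bound, a tail estimate to pass to the limit, and a change of variables in the entropy. The proof below uses none of these, nor Donaldson's formula, nor the Legendre transform. Its only input is the formula which defines $\M$ on $\HH_{1,1}$.

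The piecewise expression for the ray, from which we start, is taken from \cite[Lemma 3 and Remark 4]{be}. The identity $\M=-\E$ for solutions of the K\"ahler--Einstein equation is a case of the standard comparison between the Mabuchi and Ding functionals (see \cite{bbegz}). What is added here is that the equation is only needed on the support of the curvature, and that this settles Berman's example. Theorem \ref{thm:const} could also be derived from Berman's extension of Donaldson's formula, but we have not seen it stated.

In the positive direction, Li \cite{li} proved strict convexity along geodesics joining non-degenerate minimizers of $\M$. The paper \cite{be} also contains a conditional uniqueness theorem for finite energy minimizers on toric manifolds. That is a separate statement, which we do not reprove. Such minimizers are now known to be smooth \cite{c-c}, and hence unique modulo automorphisms \cite{b-b}.

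\section{Proofs}

\subsection{Convex preparations}

Consider the even convex function
\[
f(x):=\log(e^{x/2}+e^{-x/2}),\qquad x\in\R.
\]
Since $f'(x)=\frac12\tanh(x/2)$, we have
\begin{equation}\label{eq:f}
f''=e^{-2f},\qquad f(x)=\frac{x}{2}+O(e^{-x}),\qquad f'(x)=\frac12+O(e^{-x})\quad(x\to+\infty).
\end{equation}
For $t\geq0$ we cut the graph of $f$ at its lowest point and insert a horizontal segment:
\[
f_t(x):=\begin{cases}
f(x), & x\leq0,\\
f(0), & 0\leq x\leq t,\\
f(x-t), & x\geq t.
\end{cases}
\]
As $f'(0)=0$, the three pieces agree to first order in $(x,t)$ along the lines $x=0$ and $x=t$. Hence $f_t(x)$ is $C^{1,1}$-smooth in $(x,t)$, and its distributional second derivatives may be computed piece by piece. In particular,
\begin{equation}\label{eq:ke}
f_t''=e^{-2f_t}\ \text{ outside }[0,t],\qquad f_t''=0\ \text{ on }]0,t[.
\end{equation}

\subsection{Complex preparations}

From now on $(X,L)=(\PP^1,\mathcal{O}(1))$ and $dd^c:=\frac{i}{2\pi}\partial\bar\partial$. A metric on $L$ is written as a function $\phi$ on $\C\subset\PP^1$, with curvature $\omega_\phi=dd^c\phi$. Its regularity is that of the function $\phi-\phi_0$ on $\PP^1$, where $\phi_0(z):=\log(1+|z|^2)$ is the Fubini--Study metric. Put $x:=\log|z|^2$ and $\theta:=\arg z$. Then $\phi_0=x/2+f(x)$, and for a $C^{1,1}$-function $h$,
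\begin{equation}\label{eq:curv}
dd^c\bigl(x/2+h(x)\bigr)=h''(x)\,dx\wedge\frac{d\theta}{2\pi}\quad\text{on }\C^*.
\end{equation}

As in \cite{c0,b-b}, a continuous curve $\phi_t$ in $\HH_{1,1}$ is a \emph{geodesic} if, on the product of $X$ with the corresponding open strip or half-plane, the metric $\Phi(z,\tau):=\phi_{\re\tau}(z)$ has locally bounded curvature and
\[
dd^c\Phi\geq0,\qquad(dd^c\Phi)^2=0\quad\text{almost everywhere.}
\]
We set
\[
\phi_t:=x/2+f_t(x),\qquad\omega_t:=\omega_{\phi_t}.
\]

\begin{lem}\label{lem:geod}
The curve $\phi_t$ is an $S^1$-invariant geodesic ray in $\HH_{1,1}$.
\end{lem}

\begin{proof}
With $t=\re\tau$, the function $\Phi(z,\tau)$ is given on the regions $x\leq0$, $0\leq x\leq t$ and $x\geq t$ by
\[
\phi_0(z),\qquad\log|2z|,\qquad\phi_0(e^{-\tau/2}z)+t/2,
\]
respectively. The first and last expressions show that the metric $\Phi$ is smooth near $z=0$ and $z=\infty$. Elsewhere it is locally $C^{1,1}$, because $f_t(x)$ is. Thus $dd^c\Phi$ and each $\omega_t$ have locally bounded coefficients, which may be computed region by region. In the middle region $dd^c\Phi=0$. In the other two, $dd^c\Phi$ is the pull-back of $\omega_0$ under a holomorphic map to the curve $\PP^1$, so it is semi-positive with square zero. Finally, $\omega_t\geq0$ by \eqref{eq:ke} and \eqref{eq:curv}.
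\end{proof}

\begin{rem}
In \cite{be} invariant geodesics are described as the curves whose Legendre transform is affine in $t$. This, too, is immediate here: $f_t=\min_{0\leq s\leq t}f(\cdot-s)$, whence $f_t^*(y)=f^*(y)+t\max\{y,0\}$ for $|y|\leq1/2$.
\end{rem}

\subsubsection{The K-energy}

On $\HH_{1,1}$ the K-energy is defined, up to an additive constant, by the Chen--Tian formula \cite{c1,b-b}. In dimension one it reads
\[
\M(\phi)=\int_X\log\Bigl(\frac{\omega_\phi}{\omega_0}\Bigr)\omega_\phi+\frac{\bar R}{2}\,\E(\phi)-\int_X(\phi-\phi_0)\Ric\omega_0,
\]
where $0\log0:=0$, the number $\bar R$ is the mean scalar curvature, and
\[
\E(\phi):=\int_X(\phi-\phi_0)(\omega_\phi+\omega_0).
\]
For the Fubini--Study form, $\Ric\omega_0=2\omega_0$ and $\bar R=2$. Therefore
\begin{equation}\label{eq:M}
\M(\phi)=\int_X\log\Bigl(\frac{\omega_\phi}{\omega_0}\Bigr)\omega_\phi+\int_X(\phi-\phi_0)(\omega_\phi-\omega_0).
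\end{equation}

\subsection{Conclusion of proof of Theorem \ref{thm:main}}

By \eqref{eq:ke} and \eqref{eq:curv}, we have $\log(\omega_t/\omega_0)=-2(\phi_t-\phi_0)$ almost everywhere with respect to $\omega_t$. Inserting this in \eqref{eq:M} gives
\[
\M(\phi_t)=-\int_X(\phi_t-\phi_0)(\omega_t+\omega_0)=-\E(\phi_t).
\]
In the variable $x$ this says that
\begin{equation}\label{eq:split}
\M(\phi_t)=\int_\R(f-f_t)(f''+f_t'')\,dx=\int_\R(ff''-f_tf_t'')\,dx+\int_\R(ff_t'-f_tf')'\,dx.
\end{equation}
All integrals converge, since $f''$ and $f_t''$ decay exponentially. The first integral on the right vanishes, because $f_tf_t''$ is obtained from $ff''$ by translating its right half and filling the gap with zero. In the second one, the locally Lipschitz function $ff_t'-f_tf'$ is zero for $x\leq0$, and by \eqref{eq:f} it equals
\[
\frac{x}{4}-\frac{x-t}{4}+o(1)\quad\text{as }x\to+\infty.
\]
Hence $\M(\phi_t)=t/4$.

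Finally, every metric in $G\phi_0$ has strictly positive curvature, whereas $\omega_t$ vanishes on the annulus $1<|z|<e^{t/2}$. So $\phi_t\notin G\phi_0$ when $t>0$. Together with Lemma \ref{lem:geod} this proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:const}}

We open one collar while closing another. Fix $a>0$, and put $p:=f'(a)$ and $m:=\int_a^\infty f''dx=1/2-p$. For $s\geq0$, insert a tangent segment in the graph of $f$ over $[0,\infty[$:
\[
k_s(x):=\begin{cases}
f(x), & 0\leq x\leq a,\\
f(a)+p(x-a), & a\leq x\leq a+s,\\
f(x-s)+ps, & x\geq a+s.
\end{cases}
\]
Define $\psi_t:=x/2+k_t(x)$ for $x\geq0$ and $\psi_t:=x/2+k_{1-t}(-x)$ for $x\leq0$. Adjacent pieces again agree to first order in $(x,t)$. Each piece is either affine in $(x,t)$, or equal to $\phi_0(e^{b+c\tau}z)$ plus an affine function of $t=\re\tau$, with $b,c\in\R$. So the proof of Lemma \ref{lem:geod} shows that $\psi_t$ is a geodesic in $\HH_{1,1}$.

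Since $f$ is even, \eqref{eq:M} gives $\M(\psi_t)=M(t)+M(1-t)$, where
\[
M(s):=\int_0^\infty\Bigl(k_s''\log\frac{k_s''}{f''}+(k_s-f)(k_s''-f'')\Bigr)dx.
\]
Now $\log k_s''=-2k_s$ for $x<a$, and $\log k_s''=-2k_s+2ps$ for $x>a+s$, a region of $k_s''dx$-mass $m$. Computing as in \eqref{eq:split}, and using $f-k_s\to ms$ at infinity, we get
\begin{align*}
M(s)&=2pms+\int_0^\infty(ff''-k_sk_s'')\,dx+\bigl[fk_s'-k_sf'\bigr]_0^\infty\\
&=2pms-pms+\frac{ms}{2}=\Bigl(\frac14-p^2\Bigr)s.
\end{align*}
Thus $\M(\psi_t)=1/4-p^2$ for all $t\in[0,1]$. The support of $\omega_{\psi_t}$ has two connected components when $t=0$ and three when $0<t<1$, so in the latter case $\psi_t\notin G\psi_0$.\qed

\begin{rem}
Since $1/4-p^2>0=\M(\phi_0)$, the metrics $\psi_t$ do not minimize $\M$. There is thus no conflict with the uniqueness of minimizers, or with \cite{li}.
\end{rem}

\end{document}
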